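\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\case}[1]{\smallskip\noindent{\bf Case #1.}}
\title{Strongly real Beauville structures on finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every non-abelian finite simple group other than $A_5$, $M_{11}$ and $M_{23}$ admits a strongly real Beauville structure, and therefore yields a real Beauville surface. This extends a result of Fuertes and Jones for the groups $L_2(q)$, and proves a conjecture of Bauer, Catanese and Grunewald in the sharp form proposed by Fairbairn.
\end{abstract}

\section{Introduction}

Let a finite group $G$ act faithfully on two curves ${\cal C}_1,{\cal C}_2$ of genus at least $2$, and freely on their product, so that each ${\cal C}_i\to{\cal C}_i/G$ is a covering of the projective line branched over three points. The rigid surface $({\cal C}_1\times{\cal C}_2)/G$ is a {\sl Beauville surface of unmixed type}. It is encoded by a {\sl Beauville structure}, that is, two generating triples $(x_i,y_i,z_i)$ for $G$ such that
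\begin{description}
\item[\rm(1)] $x_iy_iz_i=1$,
\item[\rm(2)] the reciprocals of the orders of $x_i,y_i,z_i$ have sum less than $1$, and
\item[\rm(3)] the triples are {\sl disjoint\/}: only the identity is conjugate both to a power of a term of the first and to a power of a term of the second.
\end{description}
For non-abelian simple groups other than $A_5$, condition (2) is automatic. A {\sl triple\/} will mean a generating triple satisfying (1), and an automorphism {\sl inverts\/} a triple if it inverts two of its terms. The structure is {\sl strongly real\/} if its triples are inverted by automorphisms lying in the same coset of the inner automorphism group. The surface is then real~\cite{BCG}.

Every non-abelian finite simple group except $A_5$ has a Beauville structure. This was proved for large groups by Garion, Larsen and Lubotzky~\cite{GLL}, and in general by Guralnick and Malle~\cite{GM2} and by Fairbairn, Magaard and Parker~\cite{FMP}. Bauer, Catanese and Grunewald~\cite{BCG} also conjectured the following:

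\medskip
\centerline{\sl Almost all non-abelian finite simple groups have a strongly real Beauville structure.}
\medskip

\noindent Here `almost all' allows finitely many exceptions. Fuertes and Gonz\'alez-Diez~\cite{FG} found such structures on $A_n$ for $n\ge7$, and Fuertes and Jones~\cite{FJ} on $L_2(q)$ for $q>5$. Fairbairn~\cite{Fa1,Fa2} found them on the Suzuki groups, the Tits group and all sporadic groups except $M_{11}$ and $M_{23}$, which he showed to have none. On the basis of these results, and of unpublished calculations for the groups of order at most $10^8$, he conjectured that $A_5$, $M_{11}$ and $M_{23}$ are the only exceptions~\cite[Conjecture 1]{Fa2}. No other infinite family appears to have been settled. Here we deal with all the remaining groups.

\begin{thm}\label{main}
A non-abelian finite simple group admits a strongly real Beauville structure if and only if it is not $A_5$, $M_{11}$ or $M_{23}$.
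\end{thm}

For the classical groups we use subgroups generated by a companion matrix and a reflection. These are finite analogues of the hypergeometric groups of Levelt and of Beukers and Heckman~\cite{BH}. For the exceptional groups we count triangles in a class of involutions by the eigenvalue method of Gowers~\cite{Gow}. As in~\cite{GM1,GM2}, we control generation there by using tori with few overgroups. Twelve small groups are treated separately in \S6, and the unpublished calculations mentioned above are not needed. Notation for simple groups follows the {\sl ATLAS\/}~\cite{Atl}, and $q$ is always a power of the prime $p$.

\section{Triples obtained from reflections}

\begin{lemma}\label{comm}
Let $G$ be a non-abelian simple group, $x\in G$ and $g,\theta\in{\rm Aut}\,G$. Suppose that $g^2=1$, that $\langle x,g\rangle\ge G$, and that $\theta$ inverts $x$ and commutes with $g$. Then $(x^{-1},x^g,z)$, where $z=gg^x$, is a triple for $G$ inverted by $\theta$.
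\end{lemma}

\pf The product of the three terms is $1$, and $\theta$ inverts the first two. The subgroup $\langle x,x^g\rangle$ of $G$ is normalised by $x$ and $g$, hence by $G$, so it is $G$. \done

Let $F$ be a finite field of characteristic $p$, and let $f\in F[t]$ be monic of degree $n\ge3$, with $f(0)\ne0$. Put $V=F[t]/(f)$, and write $x$ both for the image of $t$ and for multiplication by it. A linear form $L$ on $V$ is {\sl nondegenerate\/} if the bilinear form $\beta(u,w)=L(uw)$ is. When $V$ is a product of fields, this means that $L$ is non-zero on each factor. For nondegenerate $L$ with $L(1)\ne1$ define
\[g(w)=w-L(w)\cdot1,\qquad N=\langle x^igx^{-i}\mid i\in{\bf Z}\rangle .\]
The group $\langle x,g\rangle$ is absolutely irreducible. Conversely, every irreducible pair $(x,g)$ in which $g-1$ has rank $1$ arises in this way from a unique $L$.

By a {\sl reflection\/} we mean an involution fixing a hyperplane pointwise, so it is a transvection if $p=2$. If $L(1)=2$ then $g$ is a reflection. In that case $z=gg^x$ acts on the plane $\langle1,x^{-1}\rangle$ with determinant $1$ and trace $L(x)L(x^{-1})-2$, and trivially on the quotient. Hence:
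\begin{description}
\item[\rm(U)] if $L(x)L(x^{-1})=4$ then $z$ is unipotent;
\item[\rm(S)] if $L(x)=L(x^{-1})=\eta+\eta^{-1}$ with $\eta\ne\pm1$, then $z$ is semisimple, with eigenvalues $\eta^2,\eta^{-2},1,\ldots,1$.
\end{description}
(If $\eta^2=-1$ in (S), then $g$ and $g^x$ commute.)

\begin{lemma}\label{irr}
Either $N$ is absolutely irreducible, or there is a prime $d$ such that $L(x^k)=0$ whenever $d\nmid k$. In the latter case $f$ is a polynomial in $t^d$.
\end{lemma}

\pf Let $W\ne0$ be an $N$-invariant subspace, over any extension of $F$. By nondegeneracy some $x^igx^{-i}$ moves a vector of $W$, so $x^i\in W$. Moreover, $x^i\in W$ implies $x^{i-k}\in W$ whenever $L(x^k)\ne0$. These integers $k$ form a periodic set, so $W$ is the whole space unless they have a common prime divisor $d$. If they do, let $V_j$ be spanned by the $x^k$ with $k\equiv j$ mod~$(d)$. Then $\beta(V_i,V_j)=0$ unless $i+j\equiv0$, so the sum of the $V_j$ is direct. Thus the minimal polynomial $f$ involves only powers of $t^d$. \done

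We need the following classification, due to Kantor~\cite{Kan}, Wagner~\cite{Wag}, and Zalesski\u\i\ and Sere\v zkin~\cite{ZS}; it is summarised in~\cite[\S1]{KM}.

\begin{prop}\label{refl}
Let $N\le GL_n(\overline F_p)$ be a finite irreducible group generated by reflections, where $n\ge5$, or $n=4$ and $p=2$. Up to conjugacy, one of the following holds:
\begin{description}
\item[\rm(a)] $N'$ is $SL_n(r)$, $SU_n(r)$, $Sp_n(r)$ or $\Omega_n^{(\pm)}(r)$, for some power $r$ of $p$;
\item[\rm(b)] $N$ is monomial, and induces $S_n$ on the coordinate axes;
\item[\rm(c)] $N$ is $S_{n+1}$ or $S_{n+2}$ on its deleted permutation module, with the transpositions as reflections;
\item[\rm(d)] $N$ is the reduction of a Weyl group $W(E_n)$ with $p$ odd, or of one of the complex reflection groups $G_{33}$ $(n=5)$ and $G_{34}$ $(n=6)$.
\end{description}
If $p$ is odd and $n\ge3$, a finite irreducible group generated by transvections is conjugate to $SL_n(r)$, $SU_n(r)$ or $Sp_n(r)$. \hfill$\square$
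\end{prop}

Suppose that our group $N$ is of type (b) or (c). In case (b) the axes are the eigenspaces of the diagonal subgroup, which is characteristic, so $x$ is monomial. In case (c), $x$ is a scalar multiple of a permutation. In both cases $x$ induces a permutation $\pi$, and $g$ induces a transposition whose conjugates under $\langle\pi\rangle$ generate the symmetric group. If $L(x)\neq0$ then $g$ and $g^x$ induce overlapping transpositions. Therefore
\begin{equation}\label{cyc}
\text{$\pi$ has at most two cycles, and if it has two and $L(x)\ne0$ then it has a fixed point.}
\end{equation}

We will also use Levelt's theorem~\cite[\S3]{BH}, whose proof is valid over any field.

\begin{prop}\label{lev}
Let $h\in F[t]$ be monic of degree $n$, coprime to $f$, with $h(0)\ne0$. There is a unique $L$ for which $y=xg$ has characteristic polynomial $h$, and it is nondegenerate. Any two matrices with characteristic polynomials $f$ and $h$ whose difference has rank $1$ are simultaneously conjugate to $x$ and $y$. \hfill$\square$
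\end{prop}

We call $(x^{-1},y,g^{-1})$ the {\sl Levelt triple\/} of $f$ and $h$, in the group $\langle x,y\rangle$. Applying the last assertion to transposes shows that it is inverted by a graph automorphism of $GL_n(F)$. Suppose that the roots of $f$, and those of $h$, are permuted by $\mu\mapsto\mu^{-1}$ (or by $\mu\mapsto\mu^{-q}$, where $F=F_{q^2}$). In the same way, $x$ and $y$ then preserve a bilinear (or hermitian) form, and are inverted by a linear (or semilinear) similitude.

\section{Linear and unitary groups}

Let $G=L_n^\epsilon(q)$, meaning $L_n(q)$ or $U_n(q)$ as $\epsilon=1$ or $-1$, and put $\sigma(\mu)=\mu^{\epsilon q}$. We take $F=F_q$ or $F_{q^2}$ respectively, $L(1)=2$, and a polynomial $f$ whose set $S$ of roots is $\sigma$-invariant.

If $\epsilon=1$, put $R=V$. Both $x$ and $g$ are self-adjoint for $\beta$, and we let $\theta$ send each matrix to the inverse of its adjoint. If $\epsilon=-1$, let $*$ be the semilinear ring automorphism of $V$ inverting $x$, let $R$ be its fixed algebra, and require that $L(R)\subseteq F_q$. Then $x$ and $g$ preserve the hermitian form $L(uw^*)$, and we let $\theta$ be conjugation by $*$. In both cases $\theta$ inverts $x$ and commutes with $g$.

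Now $\theta$ inverts the cyclic group $PGL_n^\epsilon(q)/G$, of order $(n,q-\epsilon)$. If this order is odd, the automorphisms $\theta$ for two triples can be put into the same coset of $G$ by conjugating one triple. If it is even then $q$ is odd, and $\theta$ is determined by the symmetric form $\beta$ on $R$. It is then enough that the two forms have the same discriminant.

We use two kinds of polynomial $f$. One of {\sl type $n$} has roots $\sigma^i(\zeta)$ for $0\le i<n$, where $\zeta$ has order $e=(q^n-\epsilon^n)/(q-\epsilon)$; here $R\cong F_{q^n}$. One of {\sl type $n-1$} has roots $\sigma^i(\zeta)$ for $0\le i<n-1$, where $\zeta$ has order $e=q^{n-1}-\epsilon^{n-1}$, and one further root $\mu=\sigma(\mu)$ chosen so that $\det x=1$; here $R=R_1\times F_q$ with $R_1\cong F_{q^{n-1}}$.

\begin{thm}\label{LU}
If $n=3$ or $n\ge5$, every simple group $L_n^\epsilon(q)$ other than $L_3(2)$, $L_3(4)$, $U_3(3)$, $U_3(5)$ and $U_6(2)$ admits a strongly real Beauville structure.
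\end{thm}

\pf Both triples will come from Lemma~\ref{comm}.

\case1 Let $n\ge5$. Take $x_1$ of type $n-1$, with $L(x^i)=2\mu^i$ for $|i|\le1$, so that $z_1$ is unipotent by (U). Since $\dim R_1\ge4$, we can prescribe a non-zero restriction of $L$ to the factor $F_q$ and still choose $L_1=L|_{R_1}$ non-zero. For odd $q$ take that restriction to be twice the evaluation at $\mu$. The only condition on $L_1$ is then that it vanishes at $1$, $x$ and $x^{-1}$. If $n$ is even, multiplying $L_1$ by a non-square changes the discriminant of $\beta$, so both discriminants are available. Take $x_2$ of type $n$, with $L$ as in (S) and $\eta$ of order $q+1$.

The second triple consists of semisimple elements, so for disjointness we need only compare $x_1$ with $x_2$ and $z_2$, up to central scalars. Every power of $x_1$ has a $\sigma$-fixed eigenvalue, whereas a power of $x_2$ with this property is scalar. A non-scalar power of $z_2$ has an eigenvalue of multiplicity $n-2$, whereas the multiplicities for a power of $x_1$ divide $n-1$ or equal $n$. Thus the triples are disjoint.

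For generation, suppose that $N'\ne SL_n^\epsilon(q)$. We apply Lemma~\ref{irr} and Proposition~\ref{refl}.

If $f$ is a polynomial in $t^d$, then the $\sigma$-orbit of $\zeta^d$ has length at most $n/d$, so $e\le d(q^{n/d}+1)$. Assume from now on that $f$ has no such form. Then no scalar $\ne1$ preserves $S$.

If $N$ is monomial, (\ref{cyc}) shows that $x^k$ has at most two distinct eigenvalues for some $k\le n^2/4$. Then $\sigma^2$ fixes $\zeta^k$, so $e\le n^2(q^2-1)/4$.

If $N$ preserves a bilinear form, then $x$ is a similitude, so $S=cS^{-1}$ for some $c$. This $c$ is unique, and hence $\sigma$-fixed. The involution $\nu\mapsto c/\nu$ therefore commutes with $\sigma$ and preserves the orbit of $\zeta$. Thus $c=\zeta\sigma^i(\zeta)$ with $i\le n/2$, and $e\le(q+1)(q^{\lfloor n/2\rfloor}+1)$.

If $N$ comes from $G_{33}$ or $G_{34}$, the image of $x$ in $G$ acts faithfully on $U_4(2)$ or $U_4(3)$, so it has order at most $30$.

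Finally, if $N'$ is $SL_n(r)$ or $SU_n(r)$, then $r^2\le q$, and $r^3\le q$ when $\epsilon=-1$. The image of $x$ lies in a maximal torus of $PGL_n^\pm(r)$, so it has order at most $(r+1)^{n-1}$.

The order of $x$ in $G$ is at least $e/(n,q-\epsilon)$. Substituting the values of $e$, we find that all five inequalities fail unless $G$ is $L_5(2)$, $U_5(2)$ or $U_6(2)$. For the first two groups $n$ is odd and $p=2$, so only the first two possibilities can occur. Since $f$ has distinct roots, either would give $f=t^5-\alpha$. However, $x$ has order $11$, $15$ or $31$ in $G$.

\case2 Let $n=3$. Take $x_1$ of type $3$ and $x_2$ of type $2$, and define $L$ by $L(x_i)=L(x_i^{-1})=s_i$. For odd $q$ put $s_1=2$ and $s_2=0$. For even $q$ put $s_i=\eta_i+\eta_i^{-1}$, where $\eta_1$ and $\eta_2$ have orders $q-\epsilon$ and $q+\epsilon$.

The first form is non-zero, hence nondegenerate. The second is non-zero on $R_1$, since otherwise $s_2^2=4$. The other factor of $V$ is spanned by $x^{-1}(x-\zeta)(x-\zeta')$, where $\zeta'=\sigma(\zeta)$. There $L$ takes the value $s_2(1+\zeta\zeta')-2(\zeta+\zeta')$, which is non-zero because $\zeta'\ne-\zeta,\zeta^{-1}$.

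We use the maximal subgroups of $SL_3^\epsilon(q)$ in~\cite[Tables 8.3--8.6]{BHR}. With our exclusions, the only one containing $x_1$ is a torus normaliser of odd order, and those containing $x_2$ are reducible. As $\langle x_i,-g\rangle$ is irreducible of even order, it is $SL_3^\epsilon(q)$.

The order of $x_1$ in $G$ is coprime to $p(q^2-1)$. For odd $q$ the element $z_1$ is unipotent and the second triple is semisimple. For even $q$ the orders of $z_1$ and $z_2$ are coprime. In that case the non-identity powers of $z_1$ have three distinct eigenvalues, whereas any power of $x_2$ of order dividing $q-\epsilon$ in $G$ has a repeated one. Hence the triples are disjoint. \done

\section{Orthogonal and symplectic groups}

The groups $L_4^\epsilon(q)$ appear here as $O_6^\epsilon(q)$. Let $F=F_q$ and $\kappa=(2,q-1)$, and suppose that the roots of $f$ are permuted by inversion. Let $*$ be the $F$-algebra automorphism of $V$ inverting $x$, and put $\xi=x+x^{-1}$ and $R=F[\xi]$. For a nondegenerate linear form $\Lambda$ on $R$ define
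\[Q(w)=\Lambda(ww^*),\qquad L(w)=\Lambda(w+w^*),\qquad s=\Lambda(\xi)=L(x^{\pm1}).\]
Then $Q$ is a quadratic form preserved by $x$ and $*$, with polar form $L(uw^*)$. The map $*$ inverts $x$ and commutes with $g$, and it will serve as $\theta$. For orthogonal groups we take $\Lambda(1)=1$, so that $g$ is a reflection preserving $Q$. For symplectic groups with $q$ even we take $\Lambda(1)\ne1$, so that $g$ is a symplectic transvection not preserving $Q$.

When $e=q^k\pm1$ or $(q^k\pm1)/2$, let $[e]$ denote the polynomial of degree $2k$ with roots $\zeta^{\pm q^i}$, where $\zeta$ has order $e$; we also put $[1]=t-1$. A factor $[e]$ of degree $2k$ contributes a factor $F_{q^k}$ to $R$. It contributes an orthogonal summand of minus or plus type to $V$ as the sign in $q^k\pm1$ is $+$ or $-$. For odd $q$, the element $x$ has non-trivial spinor norm on this summand exactly when $e=q^k\pm1$.

\begin{thm}\label{OS}
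The simple groups $S_{2m}(q)$ $(m\ge2)$ and $O_n^{(\epsilon)}(q)$ $(n\ge6)$, other than $S_4(3)$, $O_6^\pm(2)$, $O_6^-(3)$, $O_8^+(2)$ and $O_8^+(3)$, admit strongly real Beauville structures.
\end{thm}

\pf \case1 Suppose that $G$ is orthogonal or $q$ is even. We apply Lemma~\ref{comm} to elements $x_1,x_2$ with the polynomials in Table~1. By the preceding remarks they lie in the required group $Sp(V)$ or $\Omega(V)$.

\begin{center}
\begin{tabular}{|c|l|l|l|}\hline
&$G$&$x_1$&$x_2$\\ \hline
1&$S_{2m}(q)$, $q$ even&$[q^m-1]$&$[q^m+1]$\\
2&$O_{2m+1}(q)$, $q$ odd&$[(q^m+1)/2]\,[1]$&$[(q^m-1)/2]\,[1]$\\
3&$O_{2m}^\epsilon(q)$, $m$ odd&$[(q^m-\epsilon)/\kappa]$&$[q^{m-2}+\epsilon]\,[q^2+1]$\\
4&$O_{2m}^-(q)$, $m$ even&$[(q^m+1)/\kappa]$&$[q^{m-1}-1]\,[q+1]$\\
5&$O_{2m}^+(q)$, $m\ge6$ even&$[q^{m-2}+1]\,[q^2+1]$&$[q^{m-1}+1]\,[q+1]$\\
6&$O_8^+(q)$, $q\ge4$&$[q^3-1]\,[q-1]$&$[q^3+1]\,[q+1]$\\ \hline
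\end{tabular}\\[1ex] Table 1
\end{center}

For $x_1$ take $s=2$. For $x_2$ take $s=\eta+\eta^{-1}$, where $\eta$ has order $q+1$ and is a root of the factor $[q+1]$ in rows 5 and 6. Thus $z_1$ is unipotent, and $z_2$ is semisimple of order dividing $(q+1)/\kappa$.

Nondegenerate forms $\Lambda$ with these values exist. If $R$ is a field we need only $\Lambda\ne0$; for $S_4(q)$ choose $\Lambda(1)\ne0,1$. Otherwise $R=R_1\times R_2$ with $\dim R_1>\dim R_2$, or with $\dim R_1\geq 3$. We choose the restriction $\Lambda_2\ne0$ first, and can then take $\Lambda_1\ne0$ if $\dim R_1\ge3$. In the remaining case $n=6$, we choose $\Lambda_2(1)\ne0,1$.

{\sl Disjointness.} In rows 1 and 2 the orders of $x_1$ and $x_2$ are coprime. A non-identity power of $x_1$ fixes a subspace of dimension at most $1$, whereas $z_2$ fixes one of dimension $n-2$. In rows 3 and 4, every eigenvalue of a non-scalar power of $x_1$ has order greater than $2$ and dividing $q^m-\epsilon$. Any power of $x_2$ or $z_2$, multiplied by $\pm1$, has an eigenvalue of order dividing $q^2+1$ (row 3) or $q+1$ (row 4). These numbers have greatest common divisor at most $2$ with $q^m-\epsilon$. In rows 5 and 6, the order of $x_1$ in $G$ is coprime to those of $x_2$ and $z_2$; in row 5 it is odd.

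{\sl Generation.} In row 1, an irreducible $N$ preserves no quadratic form. Such a form would be unique up to scalars, and hence $x$-invariant. Since $x$ has no eigenvalue $1$, it would be a multiple of $Q$, which $g$ does not preserve.

Let $e$ be the largest order of an eigenvalue of $x$, and suppose that $N'$ is not $Sp(V)$ or $\Omega(V)$ as required. Then one of the following holds:
\begin{description}
\item[\rm(i)] $s=0$, $f$ is a polynomial in $t^d$ for a prime $d\ne p$, and $e\le d(q^{\lfloor n/2d\rfloor}+1)$;
\item[\rm(ii)] $x$ is a signed permutation matrix with $p$ odd, or $\pm x\in S_k$ as in Proposition~\ref{refl}(c); then $e\le\kappa(n+2)$, and if $s\ne0$ the order of $x$ is at most $\kappa(n+2)$;
\item[\rm(iii)] $p$ is odd, $n\le8$ and $\pm x\in W(E_n)$, so that $e\le30$ and $e\ne13,26,28$;
\item[\rm(iv)] $x^\kappa$ is conjugate to an isometry over $F_r$ with $r^2\le q$, and $e\le\kappa(r^{\lfloor n/2\rfloor}+1)$.
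\end{description}
This follows from Lemma~\ref{irr}, Proposition~\ref{refl} and (\ref{cyc}), with three observations. For (i) and (iv), a root of a self-reciprocal polynomial of degree $k$ over $F_r$ has order at most $r^{\lfloor k/2\rfloor}+1$. For (ii), a bilinear form preserved by a group of type (b) is diagonal. For (iii), the reduction of $G_{34}$ contains a scalar of order $3$ unless $p=3$, when it is of type (a).

The numerical conditions in (i)--(iv) fail for all entries of Table~1, except for $S_6(2)$, $O_7(3)$ and $O_6^+(3)$. (For $x_2$ in $O_8^-(2)$ and $O_{10}^\pm(2)$ we use $s=1$ and the orders $21$, $45$, $35$.) In these three groups, no $f$ used with $s=0$ is a polynomial in $t^d$, so only (ii) and (iii) need attention.

For $S_6(2)$, the groups $S_7$ and $S_8$ preserve a quadratic form. For the other two groups, (ii) and (iii) allow no element of order $13$. In $O_7(3)$ with $s\ne0$, the elements of order divisible by $7$ which they allow have polynomial $t^7\pm1$, not $[14]\,[1]$. In $O_6^+(3)$, those of order divisible by $5$ have an eigenvalue $\pm1$, and $[4]\,[10]$ has no such root.

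{\sl The automorphisms.} For even $q$, the two maps $*$ lie in $Sp(V)$ or both have Dickson invariant $m$ mod~$(2)$, as required. For odd $q$, the eigenspaces of $*$ are $R$ and a subspace $R^-$ of dimension $m$. It suffices to find a similitude between our two spaces taking $*$ to $\pm*$, and this is a matter of matching discriminants.

In row 3 we change the discriminant of $R$ by multiplying $Q$ by a non-square. In row 4, the spaces $R$ and $R^-$ have different discriminants and we may interchange them. In the other rows we need to obtain both discriminants on an even-dimensional eigenspace.

In rows 5 and 6 consider $x_2$, and in row 2 with $m$ odd consider $x_1$. Then $\xi$ takes the value $s$ on $R_2=F_q$, and $\dim R_1$ is odd. Put $\Lambda_2(1)=1$, and let $\Lambda_1$ be any non-zero form vanishing at $1$ and $\xi$. Multiplying $\Lambda_1$ by a non-square changes the discriminant of $R$.

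In row 2 with $m$ even consider $x_2$. Replacing $\Lambda_1(\,\cdot\,)$ with $\Lambda_1(\lambda\,\cdot\,)$ multiplies the discriminant of $R^-$ by the norm of $\lambda\in R_1$, so we may start with $\Lambda_1\neq0$ giving either discriminant. The quadratic forms $\Lambda_1(w^2(\xi-2))$ and $\Lambda_1(w^2(\xi-s))$ are nondegenerate in $m\ge4$ variables. Each therefore vanishes on less than half of $R_1$, so both are non-zero at some $w$. Replace $\Lambda_1$ with $\Lambda_1(cw^2\,\cdot\,)$, choosing $c\in F_q^*$ so that $\Lambda_1(\xi-2)=s-2$. This preserves the discriminant, as $m$ is even. Now put $\Lambda_2(1)=\Lambda_1(\xi-s)/(s-2)\ne0$, giving $\Lambda(1)=1$ and $\Lambda(\xi)=s$.

\case2 Let $G=S_{2m}(q)$ with $q$ odd. The first triple is the Levelt triple of $f=[q^m-1]$ and $h=(t-1)^{2m}$. Here $g$ is a transvection, so the invariant form is alternating. Since $e=q^m-1$ violates the inequalities in (i) and (iv), Lemma~\ref{irr} and Proposition~\ref{refl} give $N=Sp_{2m}(q)$. The inverting similitude sends $g$ to a conjugate of $g^{-1}$, so its multiplier is $-1$ modulo squares.

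For the second triple let $f=[q^m+1]$, so that $V$ is a field, with the alternating form
\[\langle u,w\rangle=\Lambda\bigl((uw^*-u^*w)/(x-x^{-1})\bigr).\]
Choose $\Lambda(1)\ne0$. If $m=2$, also choose $\Lambda(\iota)\ne0$, where $\iota\in R\setminus F_q$ and $\iota^2\in F_q$. The plane $P$ spanned by $1$ and $x$ is nondegenerate. Now let $g$ act as $-1$ on $P$ and as $1$ on $P^\perp$. The similitude $\theta:w\mapsto xw^*$ has multiplier $-1$, inverts $x$ and commutes with $g$.

As $(m,q)\ne(2,3)$, a proper subgroup of $Sp(V)$ containing the Singer element $x$ normalises a subfield $E\subset V$ of prime degree over $F_q$ (\cite{Ber}; see also \cite[\S2.4]{GM1}). If $g$ centralises $E$ then $P=E$, which is impossible since $x\in P$. Otherwise $E$ has degree $2$, and $g$ is semilinear with eigenspaces of equal dimension. Then $m=2$ and $\iota P=P^\perp$, contradicting $\langle\iota x,1\rangle=\Lambda(\iota)\ne0$. So Lemma~\ref{comm} applies.

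Both $g$ and $g^x$ negate the vector $1$ and act trivially on $1^\perp/\langle1\rangle$. Hence $z$ has order $p$ and $z-1$ has rank at most $2$. The rank is exactly $2$, since an involution of $Sp(V)$ cannot invert a transvection. The powers of order $p$ in the first triple have odd rank, namely $1$ or $2m-p^k$ for some $k$. The remaining terms have coprime orders $(q^m\pm1)/2$ in $G$, so the triples are disjoint. \done

\section{Exceptional groups}

Let $X$ be a $G$-conjugacy class of involutions in ${\rm Aut}\,G$. For $a,b,c\in X$ the elements $ab,bc,ca$ lie in $G$ and have product $1$, and $b$ inverts the first two. If $A\subseteq G$ is closed under conjugation and inversion, its {\sl density\/} is the proportion of pairs $(a,b)\in X^2$ with $ab\in A$. Let $D$ be a lower bound for the degrees of the non-principal irreducible characters of $G$. The following is a form of Gowers's argument~\cite{Gow}.

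\begin{lemma}\label{tri}
Let $A$ and $A'$ have densities $\delta$ and $\delta'>0$, and put
\[\gamma=\delta-(1-\delta)\sqrt{(1-\delta')/\delta'D}.\]
The proportion of $(a,b,c)\in X^3$ with $ab\in A'$ and $bc,ca\in A$ is at least $\delta'\delta\gamma$. In particular, for some pair with $ab\in A'$ there are at least $\delta\gamma|X|$ such elements $c$.
\end{lemma}

\pf Let $B$ and $B'$ be the symmetric $0$--$1$ matrices of the relations $ab\in A$ and $ab\in A'$. On the constant vectors $B$ has eigenvalue $\delta|X|$. On their orthogonal complement the squares of its eigenvalues have sum $\delta(1-\delta)|X|^2$, and similarly for $B'$. Each eigenspace of $B'$ in this complement is a $G$-module without trivial constituents, so it has dimension at least $D$. Hence $B'$ has norm at most $|X|\sqrt{\delta'(1-\delta')/D}$ there, and ${\rm tr}(B'B^2)\ge\delta'\delta\gamma|X|^3$. \done

The next estimate goes back to Brauer and Fowler. We write $k(M)$ for the number of conjugacy classes of $M$.

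\begin{lemma}\label{inv}
An involution $b\in{\rm Aut}\,G$ inverts at most $\sqrt{k(M)|M|}$ elements of any subgroup $M\le G$.
\end{lemma}

\pf If $b$ inverts $y,y'\in M$, then $y'b$ inverts $h=yy'^{-1}$. For a given $h\in M$ this leaves at most $|C_M(h)|$ choices of $y'$. Now sum over $h$. \done

Let $G$ be exceptional, and not a Suzuki group or the Tits group. The automorphisms of the adjoint algebraic group which invert a maximal torus form a coset of that torus, consisting of conjugate involutions. If the torus is rational, Lang's theorem gives rational points in this coset. Since the finite torus covers the diagonal automorphisms, we can choose such a point in $G$ or, for $E_6^\epsilon(q)$, in a fixed coset of graph automorphisms.

The products of two conjugates of such an involution are dense, so its class has the largest possible dimension. By \cite{AS} and \cite[\S4.5]{GLS}, these involutions form a single $G$-class $X$ in the chosen coset, with centraliser $K$ in $G$ of the order shown in Table~2. The values of $D$, for the groups in Theorem~\ref{exc}, come from~\cite{Lub}.

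\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
$G$&$|K|$, $q$ odd&$|K|$, $q$ even&$D$\\ \hline
${}^2G_2(q)$&$|SL_2(q)|$&&$q^2-q+1$\\
$G_2(q)$&$|SL_2(q)|^2$&$q^3|SL_2(q)|$&$q^3-1$\\
${}^3D_4(q)$&$|SL_2(q)||SL_2(q^3)|$&$q^9|SL_2(q)|$&$q^5-q^3+q$\\
${}^2F_4(q)$&&$q^9|SL_2(q)|$&$q^5$\\
$F_4(q)$&$|SL_2(q)||Sp_6(q)|$&$q^{18}|SL_2(q)|^2$&$q^8+q^4+1$\\
$E_6^\epsilon(q)$&$|Sp_8(q)|$&$q^{15}|Sp_6(q)|$&$q(q^4+1)(q^6+\epsilon q^3+1)$\\
$E_7(q)$&$|SL_8^\pm(q)|$, $q\equiv\pm1$ mod $(4)$&$q^{42}|Sp_6(q)|$&$q^{17}$\\
$E_8(q)$&$|SO_{16}^+(q)|$&$q^{84}|Sp_8(q)|$&$q^{29}$\\ \hline
\end{tabular}\\[1ex] Table 2
\end{center}

If $x$ is regular semisimple and its centraliser is a torus $T$, then $x=ab$ for exactly $|T|$ pairs in $X^2$. The conjugacy class of $x$ therefore has density
\[\rho=|G|/|X|^2=|K|^2/|G|.\]

Table~3 lists two cyclic tori, the index $w=|N_G(T_1):T_1|$, and their maximal overgroups, from \cite[Proposition 2.11]{GM1} and \cite[Theorem 2.1]{GM2}. Here $\Phi_i$ is the $i$th cyclotomic polynomial evaluated at $q$, the number $d$ is the order of the group of diagonal automorphisms, and $N(\cdot)$ denotes a normaliser. For $G_2(q)$ the sign $\epsilon$ makes $|T_1|$ prime to $3$, with $\epsilon=1$ if $p=3$.

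\begin{center}\footnotesize
\begin{tabular}{|l|l|c|l|l|l|}\hline
$G$&$|T_1|$&$w$&overgroups&$|T_2|$&overgroups\\ \hline
${}^2G_2(q)$&$q+\sqrt{3q}+1$&6&$N(T_1)$&$q-\sqrt{3q}+1$&$N(T_2)$\\
$G_2(q)$&$q^2+\epsilon q+1$&6&$SL_3^\epsilon(q).2$&$q^2-\epsilon q+1$&$SL_3^{-\epsilon}(q).2$\\
${}^3D_4(q)$&$\Phi_{12}$&4&$N(T_1)$&$(q^3+1)(q-1)$&see below\\
${}^2F_4(q)$&$\Phi_3+\Phi_2\sqrt{2q}$&12&$N(T_1)$&$\Phi_3-\Phi_2\sqrt{2q}$&$N(T_2)$\\
$F_4(q)$&$\Phi_{12}$&12&${}^3D_4(q).3$&$\Phi_8$&$Spin_9(q)$\\
$E_6^\epsilon(q)$&$(q^6+\epsilon q^3+1)/d$&9&$L_3^\epsilon(q^3).3$&$(q^2+\epsilon q+1)\Phi_{12}/d$&$N({}^3D_4(q))$\\
$E_7(q)$&$\Phi_2\Phi_{18}/d$&18&$N({}^2E_6(q))$&$\Phi_1\Phi_9/d$&$N(E_6(q))$, parabolic\\
$E_8(q)$&$\Phi_{30}$&30&$N(T_1)$&$\Phi_{15}$&$N(T_2)$\\ \hline
\end{tabular}\\[1ex] Table 3
\end{center}

Each non-parabolic overgroup occurs once, or twice for $G_2(3^a)$ and $F_4(2^a)$. In ${}^2E_6(2)$, the torus $T_2$ also lies in subgroups $F_4(2)$ and $Fi_{22}$, from three classes of each, with at most twelve subgroups per class. For ${}^3D_4(q)$, Kleidman's list~\cite{Kle} shows that the non-parabolic maximal overgroups of $T_2$ are normalisers of $SL_2(q^3)\circ SL_2(q)$ or $SU_3(q)$, with at most four of each. Except in $E_7(q)$, the torus $T_1$ is a Hall subgroup and is the centraliser of each of its non-identity elements. Thus every element of $G$ is conjugate into $T_1$ or has order prime to $|T_1|$.

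\begin{thm}\label{exc}
The simple groups in Table~2, other than $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$ and $F_4(2)$, admit strongly real Beauville structures.
\end{thm}

\pf Both triples will have the form $(ab,bc,ca)$ with $a,b,c\in X$, and with $ab$ generating $T=T_1$ or $T_2$. Given $a$ and $b$, call $c$ {\sl bad\/} if $\langle ab,bc\rangle\ne G$. This subgroup is normalised by $b$, which negates the roots relative to $T$. If it lies in a parabolic subgroup $P$, it therefore lies in the Levi subgroup $P\cap P^b$, and hence in a non-parabolic overgroup.

Let $q^r$ be the leading power of $q$ in $|T|$. The non-parabolic overgroups $M$ satisfy $k(M)\le200q^r$ by the class number bounds of~\cite{FuG}. By Lemma~\ref{inv}, the number of bad elements is at most
\begin{equation}\label{bad}
\sum_M15\sqrt{q^r|M|}.
\end{equation}
In the eight rows of the tables, the degree of (\ref{bad}) in $q$ is at most $1,5,8,2,20,18,43,8$, while that of $|X|$ is $4,8,16,14,28,42,70,128$.

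{\sl The first triple.} Let $A=A'$ consist of the conjugates of the generators of $T_1$, so that $\delta=\rho\,\varphi(|T_1|)/w$. For $E_7(q)$ we also do this for $T_2$, again with $w=18$.

Table~2 gives $\rho\ge0.6q^{-r}$. The primes dividing $|T|$ are at least $7$, after removing a factor dividing $3(q\pm1)$ in $E_7(q)$. For integers $j$ with no smaller prime factor we have $\varphi(j)\ge j^{0.92}$. These estimates for $q>27$, and the exact values of $\delta$ for $q\le27$, give $\delta^3D\ge2$, and hence $\gamma\ge\delta/4$, except in the cases in Table~4.

For ${}^2E_6(2)$ we keep $A'$, but enlarge $A$ to consist of all elements of order $17$ or $19$. These form four classes, of self-centralising elements, so $\delta=4\rho$ and $\delta'=2\rho$.

\begin{center}\small
\begin{tabular}{|c|ccccccc|}\hline
$G$&$G_2(5)$&$G_2(7)$&${}^3D_4(3)$&$F_4(3)$&$E_6(2)$&${}^2E_6(2)$&$E_7(2)$, $T_2$\\ \hline
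$\delta/\rho$&5&7&18&6&8&4&4\\
$\delta\approx$&0.176959&0.13429&0.1948&0.0506862&0.0842&0.118&0.02038\\
$\gamma>$&0.0175&0.015&0.08&0.00027&0.02&0.03&0.001\\ \hline
\end{tabular}\\[1ex] Table 4
\end{center}

By Lemma~\ref{tri}, we obtain a triple with all terms in $A$ if fewer than $\delta\gamma|X|$ elements $c$ with $bc\in A$ are bad. The bound (\ref{bad}) gives this, except possibly for $F_4(3)$ and $G_2(q)$. For $F_4(3)$ we have $k({}^3D_4(3).3)\le378$, so Lemma~\ref{inv} gives at most $1.6\cdot10^8$ bad elements, whereas $\delta\gamma|X|>3.5\cdot10^8$.

For $G_2(q)$, the set $A$ meets $M=SL_3^\epsilon(q).2$ in $\varphi(|T_1|)/6$ classes of $M$. Suppose that $b$ inverts both $y$ and $y^u$, where $y\in A\cap M$ and $u\in M$. Then $b$ and $b^u$ invert $y^u$, which is self-centralising of odd order, so they are conjugate under $\langle y^u\rangle$. Hence $y^u$ is conjugate to $y$ under $C_M(b)$, which has order $2q(q^2-1)$. So $M$ accounts for at most
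\[|C_M(b)|\,\varphi(|T_1|)/6=\delta|X|\,|C_M(b)|/|K|\le2\delta|X|/(q^3-q)\]
bad elements with $bc\in A$. It is therefore enough that $\gamma>2/(q^3-q)$, or twice this when $p=3$. This always holds; the closest case is $0.0175>1/60$, for $q=5$.

{\sl The second triple.} For $E_7(q)$ we are done, since $|T_1|$ and $|T_2|$ are coprime. Otherwise let $B$ consist of the non-identity elements conjugate into $T_1$, together with those of order $17$ in ${}^2E_6(2)$. Its density is $\rho(|T_1|-1)/w$, or $4\rho$ for ${}^2E_6(2)$, and this is less than $1/4$.

Fix $a,b\in X$ with $ab$ generating $T_2$. For more than half of the elements $c\in X$, neither $bc$ nor $ca$ lies in $B$. In every case (\ref{bad}) is less than $|X|/2$, so one such $c$ is not bad. The orders in the resulting triple are coprime to those in the first. Both triples are inverted by elements of $X$, so the structure is strongly real. \done

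\section{The remaining groups}

Here we use the lists of maximal subgroups and conjugacy classes in~\cite{Atl}, and in~\cite{NW} for $F_4(2)$. The {\sl type\/} of a triple is the list of the orders of its terms in $G$.

\begin{thm}\label{small}
The groups $L_3(4)$, $U_3(3)$, $U_3(5)$, $U_4(2)$, $U_4(3)$, $U_6(2)$, $O_8^+(2)$, $O_8^+(3)$, $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$ and $F_4(2)$ admit strongly real Beauville structures.
\end{thm}

\pf In Cases 1, 2 and 5 the number $(n,q-\epsilon)$ is odd, so the inverting automorphisms can be matched as in \S3.

\case1 Let $G=U_3(q)$ with $q=3$ or $5$. Take the Levelt triple of the polynomials of an element of order $7$ and of its inverse. Then $g$ is a transvection, so Lemma~\ref{irr} and Proposition~\ref{refl} give a triple of type $(7,7,q)$ for $G$.

For $q=3$, let $i\in F_9$ with $i^2=-1$, and take the Levelt triple of $(t^2-i)(t-i)$ and $(t^2+i)(t-1)$. It has type $(8,8,4)$ in $G=PGU_3(3)$. The only irreducible maximal subgroup with elements of order $8$ is the monomial group $4^2{:}S_3$. In this group $g$, with eigenvalues $i,1,1$, would be diagonal, and $x$ would fix an axis. This contradicts irreducibility.

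For $q=5$, take $x$ of type $n-1$ as in \S3, of order $8$ in $G$. There are $18$ forms $L$ with $L(1)=2$ and $L(x)L(x^{-1})\ne0,4$, and they give $z$ order $3$, $4$ or $6$. At most five of them are degenerate. Each of the others accounts for $24$ reflections, forming an orbit of the centraliser of $x$. The irreducible maximal overgroups of $x$ are at most six subgroups $M_{10}$, each with $45$ involutions. Since $13\cdot24>6\cdot45$, Lemma~\ref{comm} applies to one of these reflections.

\case2 Let $G=L_3(4)$, and let $\omega\in F_4$ have order $3$. The Levelt triple of $f=t^3+t+1$ and $h(t)=f(\omega t)$ has type $(7,7,2)$. A proper subgroup of $SL_3(4)$ containing $x$ lies in some $C_3\times L_3(2)$. There an element of order $7$ and an involution cannot have a product $y$ of order $21$, so the triple generates $G$.

Next take $x$ of type $n-1$, of order $5$ in $G$. There are six nondegenerate forms with $L(1)=0$ and $L(x)L(x^{-1})\ne0$. They account for $90$ transvections $g$, and give $z$ order $3$ or $5$. The irreducible maximal overgroups of $x$ are three subgroups $A_6$. In each, $25$ of the $45$ involutions lie with $x$ in a subgroup $A_5$, which is reducible. Since $90>3\cdot20$, Lemma~\ref{comm} applies.

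\case3 Let $G=U_4(2)\cong O_6^-(2)$. As in \S4, take $f=[9]=t^6+t^3+1$, with $\Lambda(1)=\Lambda(\xi^2)=1$ and $s=0$. Since $L(x^2)\ne0$, the group $N$ is irreducible. Since $7\nmid|G|$, it is not $S_7$ or $S_8$. This gives a triple of type $(9,9,2)$.

As in \S3, take $f=t^4+t^3+t^2+t+1$, with $L(1)=0$ and $L(x)=\omega$. The only irreducible maximal overgroup of $x$ is $Sp_4(2)$, and ${\rm tr}(xg)=1+\omega\notin F_2$. This gives a triple of type $(5,5,3)$, in which $z$ has eigenvalues $\omega,\omega^2,1,1$. The cube of an element of order $9$ in $SU_4(2)$ has an eigenvalue of multiplicity $3$, so the triples are disjoint. Both inverting automorphisms are outer, and $|{\rm Out}\,G|=2$.

\case4 Let $G=U_4(3)\cong O_6^-(3)$. As in \S4, take $f=[8]\,[4]$, with $\Lambda(1)=s=1$ and $\Lambda(\xi^2)=0$. This form is nondegenerate. Condition (i) fails as $s\ne0$, condition (ii) fails by (\ref{cyc}) as $x$ has order $8$, and $W(E_6)$ is reducible mod~$(3)$. We obtain a triple of type $(8,8,3)$, inverted by a graph automorphism. Here $z$ has a Jordan block of size $3$, so it does not correspond to a transvection of $SU_4(3)$.

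Now work in $SU_4(3)$. Let $f$ have roots $1,\zeta,\zeta^2,\zeta^4$, where $\zeta$ has order $7$, and let $h$ be $h_0(t)=t^4+t^3+t^2+t+1$ or $h_0(it)$. The Levelt triple has type $(7,5,3)$, with $g$ a transvection. It generates $G$ by Lemma~\ref{irr} and Proposition~\ref{refl}, and it is disjoint from the first triple.

The identity $h(t)=f(t)\bigl(1+L(x/(t-x))\bigr)$ shows that the discriminant of the associated symmetric form is a fixed multiple of $\prod_{f(\alpha)=0}h(\alpha)$. Using $\zeta+\zeta^2+\zeta^4=1\pm i$, we find that this product is $1$ and $-1$ for our two choices of $h$. Both discriminants therefore occur, and we can match the automorphisms.

\case5 Let $G=U_6(2)$. An element $x$ of order $7$ lies in three maximal subgroups $U_4(3).2$, three $S_6(2)$ and two $2^9{:}L_3(4)$. These contain $126$, $63$ and $21$ transvections each, and its other maximal overgroups contain none. As $G$ has $693>609$ transvections, one of them generates $G$ with $x$. By \S\S2 and 3 this gives a triple of type $(7,7,2)$ or $(7,7,3)$.

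Now take $x$ of type $n-1$, of order $11$ in $G$, with $L(x)=L(x^{-1})=0$ or $1$. The first three inequalities in \S3 fail for $e=33$, and $11\nmid|{\rm Aut}\,U_4(3)|$. We therefore have triples of both types $(11,11,2)$ and $(11,11,3)$, and one of them is disjoint from the first triple.

\case6 Let $G=O_8^+(3)$. The construction for $x_2$ in row 6 of Table~1 remains valid, with $e=28$. It gives a triple of type $(14,14,2)$, with either discriminant.

For the other triple take $f=h_0^2$, so that $x$ has order $15$. The form $Q$ has plus type, since $h_0(x)V$ is totally singular. There are $16$ nondegenerate forms $\Lambda$ with $\Lambda(1)=1$ and $s=\pm1$, and for these $z$ has order $3$. Conditions (i) and (ii) fail, the latter by (\ref{cyc}). If $N=W(E_8)$, then $x$ comes from the unique class of $W(E_8)$ whose eigenvalues are the primitive $15$th roots of unity. Such an element has eight orbits on the $120$ reflections, so this accounts for at most eight forms $\Lambda$. Any other gives a triple of type $(15,15,3)$.

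\case7 Let $G=O_8^+(2)$. Taking $f=[15]$ and $s=1$ in \S4 gives a triple of type $(15,15,3)$, inverted by an inner automorphism. Its powers of order $3$ have fixed spaces of dimension $0$ or $6$.

For the other triple let $V=V_6\perp V_2$. Here $V_6$ is given by $f=[9]$ with $\Lambda(1)=s=1$, and $V_2$ is an anisotropic plane on which $x$ acts trivially. The plane $\Pi=\langle1,x\rangle\subset V_6$ is anisotropic, and is not $x^3$-invariant. Let $g$ be a long root element which interchanges $\Pi$ and $V_2$ and fixes their orthogonal complement pointwise. Let $\theta$ act on $V_6$ as $w\mapsto xw^*$, which preserves $\Pi$, and on $V_2$ so as to commute with $g$. Then $\theta$ inverts $x$, and $\theta-1$ has rank $3+1$, so $\theta\in G$.

The group $\langle x,g\rangle$ is irreducible. The irreducible maximal subgroups with elements of order $9$ are $S_6(2)$, $A_9$, $GU_4(2).2$ and the stabiliser of a decomposition into four anisotropic planes. In the first, the elements of order $9$ fix no non-zero vector. The second contains no long root elements. In the last two, $V_2$ would be a line over $F_4$ or one of the four planes, and $\Pi=gV_2$ would be $x^3$-invariant. So Lemma~\ref{comm} applies.

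The element $x^3$ has a $2$-dimensional fixed space. As a product of two long root elements, $z$ is a $2$-element or has order $3$ and a $4$-dimensional fixed space. Hence the triples are disjoint.

\case8 Let $G=G_2(4)$ or ${}^3D_4(2)$, and let $X$, as in \S5, be the class of short root elements. The long root subgroups are the points of a generalised hexagon with $q+1$ points on each line. Involutions in two points have a product of odd order if the points are opposite, and generate a $2$-group otherwise.

Let $x=ba$ with $a,b\in X$, and let $\ell$ be a line whose points are centralised by $b$. The relation `$P$ is not opposite to $P'^a$' on $\ell$ is symmetric. Each point is related to $1$ or $q+1$ points, so the number of related ordered pairs is odd. An odd number of points are therefore related to themselves. As $P^x=P^a$, it follows that {\sl an even number of points $P\in\ell$ are opposite to $P^x$}.

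Every $b\in X$ centralises some line. More precisely, suppose that $b$ centralises a point $P$ and moves a line through $P$; then it centralises a line through $P$. To see this, put $b$ in a Sylow $2$-subgroup with centre $P$. Its component in the short simple root subgroup is non-trivial. As $b^2=1$, its component in the long one is trivial. So $b$ centralises the line spanned by the two highest root subgroups.

First let $x$ have order $13$. Choose $P\in\ell$ not opposite to $P^x$, and an involution $g\in P$, so that $z$ is a $2$-element. The maximal overgroups of $x$ are $13{:}4$ in ${}^3D_4(2)$, and $L_2(13)$ and $U_3(4){:}2$ in $G_2(4)$. Their involutions lie in $X$, apart from those in $U_3(4)$, where distinct points are opposite. Thus $\langle x,g\rangle=G$, and Lemma~\ref{comm} applies with $\theta=b$.

Next let $x$ generate a maximal torus of order $21$. It normalises a subgroup $Y\cong SL_3(q)$ generated by long root subgroups, and acts on $Y$ as a matrix with distinct eigenvalues. The involution $b$ acts on $Y$ as the graph automorphism given by a symmetric form $\beta$ for which $x$ is self-adjoint. Since squaring is bijective on $F_q[x]$, there is a vector $v$ with $\beta(v,v)=0$ and $\beta(v,x^{\pm1}v)=1$. This gives a point $P\le Y$ centralised by $b$ and opposite to $P^x$.

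Now $b$ interchanges the two lines of $Y$ through $P$, so it centralises a line through $P$ which is not in $Y$. By parity this line has a second point $P'$ opposite to $P'^x$, and $P'\cap Y=1$. Let $g\in P'$ be an involution, so that $z$ has order $3$ or $5$.

The maximal overgroups of $x$ are $N_G(Y)$ and, in ${}^3D_4(2)$, subgroups $S_3\times L_2(8)$, $7^2{:}2A_4$ and two parabolic subgroups. In the non-parabolic ones, all long root elements lie in $Y$. The parabolic ones are interchanged by $b$, and their intersection lies in $N_G(Y)$. Since $b$ normalises $\langle x,g\rangle$, this group is $G$. The orders in our two triples are coprime, and both are inverted by inner automorphisms.

\case9 Let $G=F_4(2)$ or $G_2(3)$. This time let $X$ be the class of outer involutions, with centraliser ${}^2F_4(2)$ or ${}^2G_2(3)$. Let $A$ be the unique class of elements of order $13$ or $7$ respectively. These elements are self-centralising and are inverted by members of $X$. So $A$ has density $\rho$, which is $0.3901\ldots$ or $7/13$.

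Apply Lemma~\ref{tri} to $A$ and to $G\setminus A$, with $D=833$ or $14$. The proportion of $(a,b,c)\in X^3$ with $ab,bc,ca$ all in $A$ exceeds $0.055$ or $0.123$. The proportion with none of them in $A$ exceeds $0.22$ or $0.065$. It suffices to find a generating triple of each kind.

If $\langle ab,bc\rangle\ne G$, then $a,b,c$ lie in a maximal subgroup $M\ne G$ of $G.2$. With $M_0=M\cap G$, the conjugates of $M$ account for a proportion of at most
\[\pi_M=|G:M_0|\,(|X\cap M|/|X|)^3.\]

For $F_4(2)$ there are nine classes of such subgroups. Two are parabolic, of indices $4385745$ and $21928725$. An element of $X$ normalises $1755$ and $2925$ of their conjugates, so together they contribute less than $0.001$. The other seven groups $M_0$ have orders $35942400$, $12130560$, $1958400$, $1036800$, $93312$, $56448$ and $3528$, and each satisfies $k(M_0)^3|M_0|<2\cdot10^{13}$. Lemma~\ref{inv} then gives $\pi_M<0.019$. The total is less than $0.14$, and the two classes with order divisible by $13$ contribute less than $0.04$, as required.

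For $G_2(3)$, the groups $M_0$ are a Borel subgroup, an involution centraliser, $2^3{\cdot}L_3(2)$, $L_2(8){:}3$ and $L_2(13)$. For these, $|X\cap M|$ is $54$, $24$, $8$, $64$ and $78$, so $\pi_M$ is less than $0.0104$, $0.0047$, $0.0001$, $0.0333$ and $0.0834$. Only the last three have order divisible by $7$, and they contribute less than $0.123$.

In the fourth group, $63\cdot24$ of the $64^2$ pairs $(a,b)$ have $ab\in A$. In the fifth, for each $b$ there are $42$ elements $a$ with $ab\in A$. The non-generating triples avoiding $A$ therefore have proportion less than
\[0.0152+0.0333\,(1-63\cdot24/64^2)+0.0834\,(36/78)^2<0.055,\]
as required. \done

\noindent{\sl Proof of Theorem~\ref{main}.} The group $A_5$ has no Beauville structure~\cite{BCG}, and $M_{11}$ and $M_{23}$ have no strongly real ones~\cite{Fa1}. The other alternating and sporadic groups, the groups $L_2(q)$, the Suzuki groups and the Tits group are covered by \cite{Fa1,Fa2,FG,FJ}. These include $A_6\cong L_2(9)$, $L_3(2)\cong L_2(7)$ and $O_6^+(2)\cong A_8$. Since $S_4(3)\cong U_4(2)$, the classification of finite simple groups shows that every other group is covered by Theorem~\ref{LU}, \ref{OS}, \ref{exc} or \ref{small}. \done

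Fuertes and Jones~\cite{FJ} also asked which quasisimple groups have strongly real Beauville structures. Disjointness need not survive lifting to a central extension, so Theorem~\ref{main} does not by itself answer that question.

\begin{thebibliography}{99}\small
\bibitem{AS} M.~Aschbacher and G.~M.~Seitz, Involutions in Chevalley groups over fields of even order, {\sl Nagoya Math. J.} 63 (1976).
\bibitem{BCG} I.~Bauer, F.~Catanese and F.~Grunewald, Beauville surfaces without real structures I, in {\sl Geometric Methods in Algebra and Number Theory}, Progr. Math. 235, 2005.
\bibitem{Ber} \'A.~Bereczky, Maximal overgroups of Singer elements in classical groups, {\sl J. Algebra} 234 (2000).
\bibitem{BH} F.~Beukers and G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, {\sl Invent. Math.} 95 (1989).
\bibitem{BHR} J.~N.~Bray, D.~F.~Holt and C.~M.~Roney-Dougal, {\sl The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge, 2013.
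\bibitem{Atl} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, {\sl ATLAS of Finite Groups}, Oxford, 1985.
\bibitem{Fa1} B.~Fairbairn, Some exceptional Beauville structures, {\sl J. Group Theory} 15 (2012).
\bibitem{Fa2} B.~Fairbairn, Strongly real Beauville groups, in {\sl Beauville Surfaces and Groups}, Springer, 2015; arXiv:1405.7541.
\bibitem{FMP} B.~Fairbairn, K.~Magaard and C.~Parker, Generation of finite quasisimple groups with an application to groups acting on Beauville surfaces, {\sl Proc. London Math. Soc.} 107 (2013).
\bibitem{FG} Y.~Fuertes and G.~Gonz\'alez-Diez, On Beauville structures on the groups $S_n$ and $A_n$, {\sl Math. Z.} 264 (2010).
\bibitem{FJ} Y.~Fuertes and G.~A.~Jones, Beauville surfaces and finite groups, {\sl J. Algebra} 340 (2011).
\bibitem{FuG} J.~Fulman and R.~Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, {\sl Trans. Amer. Math. Soc.} 364 (2012).
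\bibitem{GLL} S.~Garion, M.~Larsen and A.~Lubotzky, Beauville surfaces and finite simple groups, {\sl J. Reine Angew. Math.} 666 (2012).
\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, {\sl The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Gow} W.~T.~Gowers, Quasirandom groups, {\sl Combin. Probab. Comput.} 17 (2008).
\bibitem{GM1} R.~Guralnick and G.~Malle, Products of conjugacy classes and fixed point spaces, {\sl J. Amer. Math. Soc.} 25 (2012).
\bibitem{GM2} R.~Guralnick and G.~Malle, Simple groups admit Beauville structures, {\sl J. London Math. Soc.} 85 (2012).
\bibitem{Kan} W.~M.~Kantor, Subgroups of classical groups generated by long root elements, {\sl Trans. Amer. Math. Soc.} 248 (1979).
\bibitem{KM} G.~Kemper and G.~Malle, The finite irreducible linear groups with polynomial ring of invariants, {\sl Transform. Groups} 2 (1997).
\bibitem{Kle} P.~B.~Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, {\sl J. Algebra} 115 (1988).
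\bibitem{Lub} F.~L\"ubeck, Smallest degrees of representations of exceptional groups of Lie type, {\sl Comm. Algebra} 29 (2001).
\bibitem{NW} S.~P.~Norton and R.~A.~Wilson, The maximal subgroups of $F_4(2)$ and its automorphism group, {\sl Comm. Algebra} 17 (1989).
\bibitem{Wag} A.~Wagner, Determination of the finite primitive reflection groups over an arbitrary field of characteristic not two, I--III, {\sl Geom. Dedicata} 9 (1980) and 10 (1981).
\bibitem{ZS} A.~E.~Zalesski\u\i\ and V.~N.~Sere\v zkin, Finite linear groups generated by reflections, {\sl Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).
\end{thebibliography}
\end{document}
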